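\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Optimal dimension range for the sixth-order $Q$-curvature]{The optimal dimension range for the positivity of the sixth-order $Q$-curvature of conformal metrics in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $g$ be a conformally Euclidean metric on $\R^n$, $n\ge2m$, with $Q_g^{(2m)}\ge0$ and a standard condition at infinity. For every $m\ge4$, we determine all the dimensions in which $Q_g^{(6)}$ must be positive. They are given by $2m\le n\le N_m^*$, where $N_m^*\sim9.74\,m$ is the largest root of an explicit quartic. Positivity was previously known up to about $4.43\,m$, and our result shows that the counterexamples of Liu, Sun, and Zhang are optimal. We also treat every order $2k<2m$. We prove that $Q_g^{(2k)}>0$ when $n=2m$, as conjectured by Li, Wei, and Xu, and when $(n-2k)/(n-2m)$ is an integer or is at least $k$. For each $k\ge3$, positivity fails in all sufficiently large dimensions.
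\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Consider a metric $g=\varphi^2|dx|^2$ on $\R^n$, with $\varphi$ smooth and positive. For $m\in\N$ with $2m\le n$, its $Q$-curvature of order $2m$ is
$$Q_g^{(2m)}=\begin{cases}\frac{2}{n-2m}\,\varphi^{-\frac{n+2m}{2}}(-\Delta)^m\big(\varphi^{\frac{n-2m}{2}}\big)&\text{if }n>2m,\\ \varphi^{-n}(-\Delta)^m(\ln\varphi)&\text{if }n=2m.\end{cases}$$
These higher-order analogues of the scalar curvature go back to Branson and \O rsted \cite{BO} and Branson \cite{B}, and are attached to the GJMS operators \cite{GJMS}.

\smallskip
We ask when the inequality $Q_g^{(2m)}\ge0$ forces $Q_g^{(2k)}>0$ for $k<m$. The model result is due to Gursky and Malchiodi \cite{GM}, and concerns $m=2$ and $k=1$ on closed manifolds of nonnegative scalar curvature. On $\R^n$, the cases $k=1,2$ were settled by Li and Xu \cite{LX} for $n>2m$ and by Li, Wei, and Xu \cite{LWX} for $n=2m$. These authors conjectured that positivity holds for all $k<m$.

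\smallskip
V\'etois and Zeitler \cite{VZ} discovered that for $k=3$ the answer depends on the dimension. They proved positivity for $n\le4m-6$ and found counterexamples with two peaks above a threshold asymptotic to $10.55\,m$. Liu, Sun, and Zhang \cite{LSZ} then extended positivity up to a dimension asymptotic to $\frac{8+2\sqrt7}{3}m\simeq4.43\,m$. Using eleven equal peaks, they also obtained counterexamples for $n>N_m^*$, where $N_m^*\sim9.74268\,m$ is the largest real root of
\begin{align*}
\Psi_m(n):={}&100\big((m-3)^2n^2+4(3m^2-15m+14)n+4(m-1)(13m-19)\big)\\
&-(n-2m+2)^2\big(7n^2-(54m-146)n+20m^2-404m+540\big).
\end{align*}
They left the intermediate dimensions as an open problem.

\smallskip
We work under the same hypothesis at infinity as in \cite{VZ,LSZ}:
\begin{itemize}
\item[(A)] When $n>2m$, there are $c>0$ and $\theta\in(-2m,0)$ such that $Q_g^{(2m)}\ge c|x|^\theta$ for large $|x|$. When $n=2m$, we have $Q_g^{(2)}\ge0$ for large $|x|$ and $Q_g^{(n)}\not\equiv0$.
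\end{itemize}
It is needed only for the following representation, which comes from \cite[Theorem~2.6]{LX} and \cite[Theorems~3.8 and~3.9]{LWX} and is recalled in \cite[Section~1]{VZ}. If (A) holds and $Q_g^{(2m)}\ge0$, then there is a nonzero, nonnegative measure $\mu$ with smooth density such that
\begin{equation}\label{Rep}
\begin{aligned}
\varphi(x)^{\frac{n-2m}{2}}&=\int_{\R^n}|x-y|^{2m-n}\,d\mu(y)&&\text{if }n>2m,\\
\ln\varphi(x)&=\int_{\R^n}\ln\frac{|y|}{|x-y|}\,d\mu(y)+C,\quad\mu(\R^n)\le2&&\text{if }n=2m.
\end{aligned}
\end{equation}
Derivatives of order less than $2m$ may be taken under the integral sign.

\smallskip
By a \emph{counterexample of type $(n,m,k)$}, we mean a conformally Euclidean metric on $\R^n$ which extends smoothly to $\Sn$ by stereographic projection and satisfies $Q_g^{(2k)}(0)<0$ and $C^{-1}\le Q_g^{(2m)}\le C$ for some $C>0$. Our main result solves the problem completely for $k=3$.

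\begin{theorem}\label{Th1}
Let $m\ge4$ and $2m\le n\le N_m^*$. Every conformally Euclidean metric on $\R^n$ with (A) and $Q_g^{(2m)}\ge0$ satisfies $Q_g^{(6)}>0$ in $\R^n$. If $n<N_m^*$, then moreover $Q_g^{(6)}\ge c\,\big(Q_g^{(2)}\big)^3$ for some $c=c(n,m)>0$. The range is optimal: a counterexample of type $(n,m,3)$ exists for every $n>N_m^*$.
\end{theorem}

The last assertion is due to Liu, Sun, and Zhang \cite{LSZ}. We include its short proof for completeness. The largest dimensions covered by the successive positivity results are as follows.
$$\begin{array}{c|ccccccc}
m&4&5&6&7&8&9&10\\\hline
\text{\cite{VZ}}&10&14&18&22&26&30&34\\
\text{\cite{LSZ}}&11&15&20&24&29&33&37\\
\text{Theorem~\ref{Th1}}&19&28&38&48&57&67&77
\end{array}$$

Our method also applies to the orders $2k\ge8$, for which we know of no earlier result. When $n>2m$, the relevant parameter is
$$t:=\frac{n-2k}{n-2m}>1.$$

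\begin{theorem}\label{Th2}
Let $1\le k<m\le n/2$, and let $k'$ be the largest odd integer not exceeding $k$. Assume that $n=2m$, or $t\in\N$, or $t\ge k'$. Then there is $c=c(n,m,k)>0$ such that every conformally Euclidean metric on $\R^n$ with (A) and $Q_g^{(2m)}\ge0$ satisfies
$$Q_g^{(2k)}\ge c\,\big(Q_g^{(2)}\big)^k>0\quad\text{in }\R^n.$$
\end{theorem}

In particular, the conjecture holds for all $k$ in the critical dimension $n=2m$. Theorem~\ref{Th2} also answers, in the stated range, the question raised in \cite{LSZ} of bounding $Q_g^{(2k)}$ from below by $\big(Q_g^{(2)}\big)^k$. In the opposite direction, we prove:

\begin{theorem}\label{Th3}
Let $k\ge4$, and let $t_0\ge1$ be a real number such that
\begin{equation}\label{Crit}
\prod_{i=2}^{2k-1}|t_0-i|>\big(4t_0(t_0+1)\big)^{k-1}.
\end{equation}
Then there is $\varepsilon>0$ such that a counterexample of type $(n,m,k)$ exists whenever $m>k$, $n-2m>1/\varepsilon$, and $|t-t_0|<\varepsilon$. In particular, for each $k\ge3$ there is $C_k$ such that counterexamples exist whenever $m>k$ and $n-2m\ge C_k(m-k)$.
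\end{theorem}

For large $k$, every half-integer in $[1,k/6]$ satisfies \eqref{Crit}, so the bound $k'$ in Theorem~\ref{Th2} has the right order of magnitude. We do not determine the exact range of dimensions when $k\ge4$.

\smallskip
In Section~\ref{Sec2}, we express $Q_g^{(2k)}(x)$ through the moments of a probability measure. For $k=3$, this recovers the formula of \cite[Proposition~2.1]{VZ}. Theorem~\ref{Th1} is proved in Section~\ref{Sec3}. Instead of comparing the eight integrals in that formula with one another, as in \cite{VZ,LSZ}, we center the measure and estimate everything by the spectrum of its covariance matrix. The estimates are equalities for regular simplices. Theorems~\ref{Th2} and~\ref{Th3} are proved in Sections~\ref{Sec4} and~\ref{Sec5}.

\smallskip
Several of our tools have classical sources. The formula of Section~\ref{Sec2} rests on Feynman's parametrization. Its weights are those of the Ewens--Pitman sampling formula \cite{P}, and it is a relative of the Markov--Krein identities (see \cite{TVY}). Inequality \eqref{Pearson} is a tensor version of Pearson's inequality between skewness and kurtosis. Lemma~\ref{LemInt} is in the spirit of Bollob\'as's inequality between edge and triangle densities \cite{Bo}, and the threshold in Lemma~\ref{LemSq} is reminiscent of the theorem of FitzGerald and Horn \cite{FH} on fractional Hadamard powers.

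\section{An integral formula for $Q_g^{(2k)}$}\label{Sec2}

We write $(a)_j=a(a+1)\dotsm(a+j-1)$ and use $\E$ for expectations. Let $a\ge0$, $b>0$, $j\in\N$, and let $\nu$ be a probability measure on $\R^n$ with finite moments of order $2j$. We define
\begin{equation}\label{DefI}
I_j^{a,b}(\nu):=\sum_\pi w(\pi)\,\E\prod_{i=1}^j\big|z_{\pi(2i-1)}-z_{\pi(2i)}\big|^2,
\end{equation}
where
$$w(\pi):=\prod_{i=0}^{|\pi|-1}(b-ia)\prod_{B\in\pi}(a+1)_{|B|-1}.$$
Here $\pi$ runs over the partitions of $\{1,\dotsc,2j\}$, $|\pi|$ is the number of blocks, $\pi(i)$ is the block containing $i$, and the variables $z_B$, $B\in\pi$, are independent with law $\nu$. Note that $I_j^{a,b}(\nu)$ is unchanged when $\nu$ is translated.

Suppose that $a>0$ and $\tau\in\N$. Let $z_1,\dotsc,z_\tau,G_1,\dotsc,G_\tau$ be independent, where $z_i$ has law $\nu$ and $G_i$ has the gamma law of shape $a$, so that $\E G_i^r=(a)_r$. Then
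\begin{equation}\label{Gamma}
I_j^{a,\tau a}(\nu)=\E\Big(\sum_{i,l=1}^\tau G_iG_l|z_i-z_l|^2\Big)^j.
\end{equation}
To see this, expand the power and sort the $2j$-tuples of indices by their pattern of coincidences $\pi$. There are $\tau(\tau-1)\dotsm(\tau-|\pi|+1)$ tuples with pattern $\pi$, and each carries the factor $\prod_{B\in\pi}(a)_{|B|}$.

\smallskip
From now on, $1\le k<m\le n/2$ and
$$a:=\frac n2-m,\qquad b:=\frac n2-k,\qquad L_z(h):=1-2\langle h,z\rangle+|h|^2|z|^2.$$
Let $g$ satisfy (A) and $Q_g^{(2m)}\ge0$, and fix $x\in\R^n$. For $z=(y-x)/|y-x|^2$, we have $|x+h-y|^2=|x-y|^2L_z(h)$. We define a probability measure $\nu_x$ as follows.
\begin{itemize}
\item If $n>2m$, then $\nu_x$ is the image of $\varphi(x)^{-a}|x-y|^{-2a}d\mu(y)$ under $y\mapsto z$.
\item If $n=2m$, then $\nu_x$ is the image of $\mu/2$ under $y\mapsto z$, plus an atom of mass $1-\mu(\R^n)/2$ at the origin.
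\end{itemize}
This measure has finite moments of all orders less than $2m$ and a nonzero absolutely continuous part. By \eqref{Rep},
\begin{equation}\label{Local}
\frac{\varphi(x+h)}{\varphi(x)}=\begin{cases}\big(\int L_z(h)^{-a}\,d\nu_x(z)\big)^{1/a}&\text{if }a>0,\\ \exp\big(-\int\ln L_z(h)\,d\nu_x(z)\big)&\text{if }a=0.\end{cases}
\end{equation}

\begin{proposition}\label{Pr}
We have
$$Q_g^{(2k)}(x)=\frac{2^k}{b}\,\varphi(x)^{-2k}I_k^{a,b}(\nu_x).$$
In particular, $Q_g^{(2)}(x)=2(m-1)\varphi(x)^{-2}D(\nu_x)>0$, where $D(\nu):=\E|z_1-z_2|^2$.
\end{proposition}

\begin{proof}
We keep $n$, $k$, $b$, and $\nu=\nu_x$ fixed, and regard $a$ as a free parameter. Set $U_a:=\int a^{-1}(L_z^{-a}-1)\,d\nu$ and $U_0:=-\int\ln L_z\,d\nu$, understood as Taylor expansions of order $2k$ at $h=0$. Their coefficients are polynomials in $a$, and $U_a(0)=0$. The $b$-th power of the right side of \eqref{Local} has the expansion
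$$F_a:=\sum_{l=0}^{2k}\frac{b(b-a)\dotsm(b-(l-1)a)}{l!}\,U_a^l.$$
We must show that $(-\Delta)^kF_a(0)=2^kI_k^{a,b}(\nu)$. Both sides are polynomials in $a$, so it suffices to treat $a=b/\tau$ with $\tau\in\N$. In that case $F_a$ is the expansion of $\E\prod_{i=1}^\tau L_{z_i}^{-a}$.

Fix $z_1,\dotsc,z_\tau$, and put $G=\sum G_i$ and $\omega_i=G_i/G$. The variable $G$ has the gamma law of shape $b$ and is independent of $(\omega_i)$. Hence, for small $h$,
$$\prod_{i=1}^\tau L_{z_i}(h)^{-a}=\E\,e^{-\sum G_i(L_{z_i}(h)-1)}=\E\big(1-2\langle h,Y\rangle+R|h|^2\big)^{-b},$$
where $Y=\sum\omega_iz_i$ and $R=\sum\omega_i|z_i|^2$. Since $b=n/2-k$, we have the standard identity
\begin{equation}\label{Bubble}
(-\Delta)^k\big(|h|^2+\varepsilon^2\big)^{-b}=4^k(b)_{2k}\,\varepsilon^{2k}\big(|h|^2+\varepsilon^2\big)^{-b-2k}.
\end{equation}
Completing the square gives
$$(-\Delta)^k\big(1-2\langle h,Y\rangle+R|h|^2\big)^{-b}\Big|_{h=0}=4^k(b)_{2k}\big(R-|Y|^2\big)^k$$
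when $R>|Y|^2$, and by continuity when $R=|Y|^2$. Now $R-|Y|^2=\frac12\sum_{i,l}\omega_i\omega_l|z_i-z_l|^2$ and $(b)_{2k}=\E G^{2k}$. Averaging over all the variables and using \eqref{Gamma} completes the proof.
\end{proof}

Conversely, any finitely supported measure can be used to produce metrics.

\begin{lemma}\label{LemReal}
If $n>2m$ and $I_k^{a,b}(\nu)<0$ for some finitely supported probability measure $\nu$ on $\R^n$, then there is a counterexample of type $(n,m,k)$.
\end{lemma}

\begin{proof}
After a translation, $\nu=\sum\nu_i\delta_{z_i}$ with all $z_i\ne0$. Let $y_i=z_i/|z_i|^2$ and
$$u_\varepsilon(x):=\sum\nu_i|y_i|^{2a}\big(|x-y_i|^2+\varepsilon^2\big)^{-a},\qquad g_\varepsilon:=u_\varepsilon^{2/a}|dx|^2.$$
The function $(1+|x|^2)^au_\varepsilon$ extends to a smooth positive function on $\Sn$, so $g_\varepsilon$ extends to $\Sn$. By \eqref{Bubble} with $m$ in place of $k$, $Q_{g_\varepsilon}^{(2m)}$ lies between two positive constants. As $\varepsilon\to0$, $u_\varepsilon\to\int L_z^{-a}d\nu$ smoothly near the origin. The computation in Proposition~\ref{Pr} therefore gives $Q_{g_\varepsilon}^{(2k)}(0)\to2^kb^{-1}I_k^{a,b}(\nu)<0$.
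\end{proof}

\section{Proof of Theorem~\ref{Th1}}\label{Sec3}

In this section $k=3$. We write $r_+=\max(r,0)$ and set
$$\ell:=m-2\ge2,\quad q:=n-2m+4\ge4,\quad p:=q-2,\quad\alpha:=p-2\ell,\quad\beta:=q(q-6\ell-6).$$
The proof is governed by the quadratic polynomial $\Phi(s):=f-Hs+Js^2$, where
\begin{align*}
f&:=(\ell-1)^2+\frac{4(\ell+3)(\ell^2-\ell-1)}{p}+\frac{4\ell(\ell+1)(\ell+2)(\ell+3)}{p^2},\\
H&:=\beta+3(\ell+3)\alpha=q^2-3(\ell-1)q-6(\ell+1)(\ell+3),\\
J&:=q^2+2\alpha p=3q^2-(4\ell+8)q+8\ell+8.
\end{align*}
Expanding shows that $\Psi_m(n)=100p^2\,\Phi(1/10)$.

Let $\nu$ be a probability measure with finite sixth moments which is not a Dirac mass. Translations and dilations do not affect the sign of $I_3^{a,b}(\nu)$, so we normalize $\E z=0$ and $\E|z|^2=1$. We define
\begin{gather*}
\Sigma:=\E\,z\otimes z,\quad T:=\E\,z\otimes z\otimes z,\quad v:=\E|z|^2z,\quad M_j:=\E|z|^j,\\
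S:=\E|z|^2\langle\Sigma z,z\rangle,\quad s:=\tr\Sigma^2.
\end{gather*}

\begin{lemma}\label{LemF}
We have $I_3^{a,b}(\nu)=2b(m-3)p^2F$, where
\begin{align*}
F:={}&c_6M_6+c_4M_4+c_0+6(\ell+1)qS-q^2|T|^2-c_v|v|^2\\
&+2\alpha p\tr\Sigma^3-3(\ell+3)\alpha s,
\end{align*}
with
\begin{gather*}
c_6:=\frac{\ell(\ell+1)q}{p},\qquad c_4:=\frac{6(\ell+1)((\ell+1)(\ell+2)-q)}{p},\\
c_v:=6(\ell+1)(\ell+2)-3q,\qquad c_0:=\frac{\alpha((3\ell+7)p-2(\ell+1)(\ell+2)(\ell+3))}{p^2}.
\end{gather*}
Moreover, $c_6+c_4+c_0=f$.
\end{lemma}

\begin{proof}
Put $Z_{ij}=|z_i-z_j|^2$, $\alpha_1=p-\ell-1$, $\alpha_2=3p-2\ell-4$, and $\alpha_3=2p-\ell-3$. Then $a+1=p/2$ and $a+2=q/2$, and the numbers $b-ia$, $1\le i\le5$, are $m-3$, $-\alpha/2$, $-\alpha_1$, $-\alpha_2/2$, $-\alpha_3$. The partitions which contribute to \eqref{DefI} fall into the eight types listed below, with $4$, $24$, $6$, $8$, $8$, $24$, $12$, and $1$ members respectively. The second column is the total weight of the type divided by $b(m-3)/4$. The third column is the expectation of the monomial, obtained by expanding $Z_{ij}=|z_i|^2+|z_j|^2-2\langle z_i,z_j\rangle$ and using $\E z=0$.
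$$\begin{array}{l|l|l}
Z_{12}^3&p^2q^2&2M_6+6M_4+24S-12|v|^2-8|T|^2\\
Z_{12}^2Z_{13}&-6\alpha p^2q&M_6+5M_4+4S-4|v|^2+4s+2\\
Z_{12}^2Z_{34}&3\alpha\alpha_1p^2&4M_4+8s+4\\
Z_{12}Z_{13}Z_{14}&4\alpha\alpha_1pq&M_6+3M_4+4\\
Z_{12}Z_{13}Z_{23}&-2\alpha p^3&6M_4-6|v|^2-8\tr\Sigma^3+2\\
Z_{12}Z_{13}Z_{34}&12\alpha\alpha_1p^2&4M_4-2|v|^2+4\\
Z_{12}Z_{13}Z_{56}&-6\alpha\alpha_1\alpha_2p&2M_4+6\\
Z_{12}Z_{34}Z_{56}&\alpha\alpha_1\alpha_2\alpha_3&8
\end{array}$$
The first two columns form the cubic polynomial of \cite{VZ}. Multiplying the last two columns and adding the rows gives $8p^2F$. The identity for $f$ follows by expansion.
\end{proof}

Let $\lambda_1,\dotsc,\lambda_n$ be the eigenvalues of $\Sigma$, which add up to $1$, and let $\lambda$ be the largest. We set
\begin{gather*}
\sigma:=M_4-1=\E(|z|^2-1)^2,\qquad W:=M_6-M_4^2=\E|z|^2(|z|^2-M_4)^2,\\
V:=\tr\Sigma^3-s^2=\sum\lambda_i(\lambda_i-s)^2,\qquad\eta:=S-sM_4.
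\end{gather*}

\begin{lemma}\label{LemMom}
If $\nu$ has a nonzero absolutely continuous part, then
\begin{equation}\label{Pearson}
|T|^2<S-\tr\Sigma^3,
\end{equation}
and moreover $|v|^2\le\lambda\sigma$ and $\eta^2\le VW$.
\end{lemma}

\begin{proof}
Take coordinates $z^1,\dotsc,z^n$ in which $\Sigma$ is diagonal. All $\lambda_i$ are positive, and the functions $1$ and $z^i/\sqrt{\lambda_i}$ are orthonormal in $L^2(\nu)$. The product $z^jz^l$ is not in their span, so Bessel's inequality gives
$$\E(z^jz^l)^2>\lambda_j^2\delta_{jl}+\sum_iT_{ijl}^2/\lambda_i.$$
Multiplying by $\lambda_j$ and summing over $j$ and $l$, we get
$$S-\tr\Sigma^3>\sum_{i,j,l}\frac{\lambda_j}{\lambda_i}T_{ijl}^2=\frac12\sum_{i,j,l}\Big(\frac{\lambda_j}{\lambda_i}+\frac{\lambda_i}{\lambda_j}\Big)T_{ijl}^2\ge|T|^2.$$
Next, $|v|^2=\E(|z|^2-1)\langle z,v\rangle\le\sqrt{\sigma\lambda}\,|v|$. Finally, since $\E\langle(\Sigma-s)z,z\rangle=0$, we have
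$$\eta=\E\big\langle(\Sigma-s)z,(|z|^2-M_4)z\big\rangle,$$
and the Cauchy--Schwarz inequality gives $\eta^2\le VW$.
\end{proof}

The polynomial $\Phi$ can be negative between $1/10$ and $1/9$ even when $n\le N_m^*$. The next lemma compensates for this. It reflects the fact that $V$ vanishes only when $1/s$ is an integer. Let
$$\chi(s):=\Big(\Big(\frac19-s\Big)\Big(s-\frac1{10}\Big)\Big)_+\le\frac1{180^2}.$$

\begin{lemma}\label{LemInt}
We have $\chi(s)\le\frac49V$.
\end{lemma}

\begin{proof}
We may assume that $9\le1/s\le10$. The numbers $r_i=\lambda_i/s$ satisfy $\sum r_i=\sum r_i^2=1/s$ and $\sum r_i(1-r_i)^2=V/s^3$. If $j$ is the number of indices with $r_i\ge1/4$, then
$$\frac1s-j=\sum_{r_i<1/4}r_i(2-r_i)-\sum_{r_i\ge1/4}(1-r_i)^2.$$
Each term is at most $4r_i(1-r_i)^2$, so $|1/s-j|\le4V/s^3$. Since $j$ is an integer,
$$\chi(s)=\frac{s^2}{90}\Big(\frac1s-9\Big)\Big(10-\frac1s\Big)\le\frac{s^2}{90}\Big|\frac1s-j\Big|\le\frac{4V}{90s}\le\frac49V.\qedhere$$
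\end{proof}

We now translate the condition $n\le N_m^*$ into information on $\Phi$.

\begin{lemma}\label{LemRange}
For $n\ge2m$, we have $\Phi(1/10)\ge0$ if and only if $n\le N_m^*$. In that case, $q<31\ell/4$. If in addition $q>6\ell$, then $100f>J$, $90H\le19J$, and
\begin{equation}\label{PhiLow}
\Phi(s)\ge J\big((s-1/9)_+^2-\chi(s)\big)\quad\text{for all }s\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Regard $q>2$ as a real variable. The function $f$ is positive and decreasing, and tends to $+\infty$ as $q\to2$. The convex quadratic $10H-J$ is negative at $q=0$, so it increases wherever it is positive. Thus $100\Phi(1/10)=100f-(10H-J)$ has exactly one zero in $(2,\infty)$, where it changes from positive to negative. This proves the first claim.

Write $\ell=4y$ with $y\ge1/2$. At $q=31y$, we compute
\begin{gather*}
p^2f=24336y^4-4680y^3+481y^2-304y+28,\\
H=493y^2-3y-18,\qquad J=2387y^2-216y+8,
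\end{gather*}
and therefore
\begin{align*}
-100p^2\Phi(1/10)&=10223y^4+331414y^3-241660y^2+54456y-3552,\\
p^2(100f-J)&=139693y^4+35564y^3+4080y^2-28544y+2768.
\end{align*}
All the Taylor coefficients of these two quartics at $y=1/2$ are positive, so both are positive for $y\ge1/2$. The first one shows that $n\le N_m^*$ implies $q<31\ell/4$. The second one gives $100f>J$ for $6\ell<q<31\ell/4$, because $f$ decreases and $J$ increases there.

Next,
$$19J-90H=-33q^2+(194\ell-422)q+4(\ell+1)(135\ell+443)$$
is concave in $q$ and positive at $q=0$. At $q=31y$ it equals $983y^2-3834y+1772$, which is positive for $\ell\ge14$. For $\ell\le13$, we list integers $q_\ell$ and the values of $19J-90H$ at $q=q_\ell$.
{\small
$$\begin{array}{c|cccccccccccc}
\ell&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
q_\ell&15&22&30&38&45&53&61&69&76&84&92&100\\
\text{value}&621&1116&580&4&1649&1327&965&563&3652&3504&3316&3088
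\end{array}$$}%
We have $q_\ell+1\ge31\ell/4$ except for $\ell=3,6,7,10,11$. In these five cases, the values of $\Psi_m$ at $q=q_\ell+1$ are $-5751$, $-97728$, $-737088$, $-1406625$, and $-3925791$. Hence $n\le N_m^*$ implies $q\le q_\ell$, and $90H\le19J$ follows for every $\ell$.

Finally, for $s\le1/10$,
$$\Phi(s)=10s\,\Phi(1/10)+(1-10s)(f-Js/10)\ge0,$$
while for $s\ge1/10$,
$$\Phi(s)=\Phi(1/10)+(s-1/10)\big(Js+J/10-H\big)\ge J(s-1/10)(s-1/9).$$
These two bounds give \eqref{PhiLow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Suppose first that $n>N_m^*$, so that $\Phi(1/10)<0$. Then $H>0$, which forces $q\ge10$, and so $n>2m$ and $n>10$. Let $\nu$ be the uniform measure on the eleven vertices of a regular simplex inscribed in the unit sphere of $\R^{10}\subset\R^n$. For this measure,
$$M_4=M_6=1,\quad v=0,\quad S=s=\frac1{10},\quad\tr\Sigma^3=\frac1{100},\quad|T|^2=\frac9{100}.$$
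Thus $F=\Phi(1/10)<0$, and Lemma~\ref{LemReal} provides a counterexample.

\smallskip
Suppose now that $2m\le n\le N_m^*$, and let $\nu$ be the normalization of $\nu_x$. By Proposition~\ref{Pr} and Lemma~\ref{LemF}, we have to show that $F>0$. Since $q<31\ell/4$, we have $c_v>0$. Also $c_6\ge L:=\ell(\ell+1)$, and
\begin{align}
c_1:=2c_6+c_4&=\frac{2(\ell+1)}{p}\big((\ell-3)q+3(\ell+1)(\ell+2)\big)\nonumber\\
&\ge2(\ell+1)(\ell-3)+\frac{6(\ell+1)^2(\ell+2)}{q},\label{c1}
\end{align}
because $p<q$ and the bracket is positive. Substituting $M_4=1+\sigma$ and $M_6=(1+\sigma)^2+W$ in $F$ and using Lemma~\ref{LemMom}, we obtain
\begin{equation}\label{Main}
F>f+L(W+\sigma^2)+(c_1-c_v\lambda)\sigma-\beta S+J\tr\Sigma^3-3(\ell+3)\alpha s.
\end{equation}

\smallskip\noindent
\emph{Case a): $q\le6\ell$.} Put $\rho=q/(\ell+1)$. By \eqref{c1},
$$\frac{c_1-c_v/3}{\ell+1}\ge\rho+\frac{6(\ell+2)}{\rho}-10\ge0.$$
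The last step follows from the AM--GM inequality if $\ell\ge3$, and from $\rho\le4$ if $\ell=2$. Consequently $(c_v\lambda-c_1)_+^2/\lambda^3$ is a nondecreasing function of $\lambda\in(0,1]$. Again by \eqref{c1},
$$\frac{c_v-c_1}{\ell+1}\le4\ell+18-3\rho-\frac{6(\ell+2)}{\rho}\le4(\ell+1)-\frac{6(\ell-1)}{\rho}\le\sqrt{8L\rho}.$$
Here we used $3\rho+18/\rho\ge14$ and
$$\frac{6(\ell-1)}{\rho}+2\sqrt{2L\rho}\ge3\big(12(\ell-1)L\big)^{1/3}\ge4(\ell+1).$$
It follows that
$$L\sigma^2+(c_1-c_v\lambda)\sigma\ge-\frac{(c_v\lambda-c_1)_+^2}{4L}\ge-2(\ell+1)q\lambda^3\ge-2(\ell+1)q\tr\Sigma^3.$$
Set $J':=4(\ell+1)q+2\alpha p$, which is positive because $\alpha>-2\ell$. Since $\beta<0$ and $S\ge\tr\Sigma^3\ge s^2$, inequality \eqref{Main} gives
$$F>f-3(\ell+3)\alpha s+J's^2.$$
This is positive if $\alpha\le0$. If $\alpha>0$, it suffices to check that $4fJ'>9(\ell+3)^2\alpha^2$. Both $f$ and $J'/\alpha^2$ decrease with $q$, so we may take $q=6\ell$. Then $\alpha=4\ell-2$, $J'=72\ell^2-16\ell+8$, and
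$$f=\frac{16\ell^4-8\ell^3+5\ell^2-12\ell+7}{(3\ell-1)^2}.$$
The required inequality becomes
$$828\ell^6-2236\ell^5+607\ell^4+1944\ell^3-1730\ell^2+548\ell-25>0.$$
The left side equals $855$ for $\ell=2$. For $\ell\ge3$, each negative term is dominated by the preceding one.

\smallskip\noindent
\emph{Case b): $6\ell+1\le q<31\ell/4$.} Inserting $S=s+s\sigma+\eta$ and $\tr\Sigma^3=s^2+V$ in \eqref{Main}, we get
$$F>\Phi(s)+JV+(LW-\beta\eta)+(L\sigma^2-\Theta\sigma),\qquad\Theta:=\beta s+c_v\lambda-c_1.$$
Let $\kappa_1=\beta/(2\sqrt{LJ})$ and $\kappa_2=c_v/(2\sqrt{LJ})$. Using $\eta^2\le VW$, completing the two squares, and applying \eqref{PhiLow}, we find
\begin{equation}\label{MainB}
\frac FJ>(s-1/9)_+^2-\chi(s)+(1-\kappa_1^2)V-\frac{\Theta_+^2}{4LJ}.
\end{equation}
We claim that
\begin{equation}\label{Claims}
c_1\ge\frac{\beta_+}9+\frac{c_v}5,\qquad\kappa_1^2\le\frac59,\qquad\big((\kappa_1)_++\kappa_2\big)^2+4\kappa_2^2\le1.
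\end{equation}

In the present range, $c_v\le6\ell^2+9\le6L$. By \eqref{c1} and $q\le8\ell$, we have $c_1\ge\frac{11}4\ell^2-\ell-\frac94$, and hence
$$c_1-\frac{c_v}5\ge\frac{31}{20}\ell^2-\ell-\frac{81}{20}>0.$$
If $\beta>0$, then $\beta/9\le\frac{217}{144}\ell^2-\frac{31}6\ell$, which is smaller than this lower bound. This proves the first claim.

To prove the other two, assume first that $\beta\le0$. Then $|\beta|\le5q$. Moreover, $q\ge6\ell+1$ gives $p\ge\frac{11}{13}q$, $\alpha\ge\frac7{13}q$, and $q^2\ge28L$. In particular $J\ge\frac{15}8q^2$. Since $L\ge6$,
$$\kappa_1^2\le\frac{25q^2}{4LJ}\le\frac59,\qquad\kappa_2^2\le\frac{9L}{J}\le\frac6{35}<\frac15.$$
Assume next that $\beta>0$. Then $6\ell+7\le q<31\ell/4$, so $\ell\ge5$ and $q\ge37$. Thus $p\ge\frac{15}{16}q$ and $\alpha\ge\frac23q$, which gives $J\ge\frac94q^2$. With $\rho=q/\sqrt L\in(6,31/4)$, we obtain
$$\kappa_1\le\frac{\rho-6}3\le\frac7{12},\qquad\kappa_2\le\frac2\rho.$$
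The function $\big(\frac{\rho-6}3+\frac2\rho\big)^2+\frac{16}{\rho^2}$ is convex on $[6,31/4]$. Its values at the endpoints are $5/9$ and $134833/138384$, both less than $1$. This proves \eqref{Claims}.

Now let $\bar s=\max(s,1/9)$ and $\delta=(\lambda-\bar s-4/45)_+$. The first claim in \eqref{Claims} gives
$$\Theta\le\beta_+\Big(\bar s-\frac19\Big)+c_v\Big(\lambda-\frac15\Big)\le(\beta_++c_v)\Big(s-\frac19\Big)_++c_v\delta.$$
By the third claim and the Cauchy--Schwarz inequality,
$$\frac{\Theta_+^2}{4LJ}\le(s-1/9)_+^2+\frac{\delta^2}4.$$
Together with the second claim, this turns \eqref{MainB} into
$$\frac FJ>\frac49V-\chi(s)-\frac{\delta^2}4.$$
If $\delta=0$, the right side is nonnegative by Lemma~\ref{LemInt}. If $\delta>0$, put $\omega=\lambda-\bar s=\delta+4/45$. The AM--GM inequality gives $\omega^3\ge\frac35\delta^2$, and $V\ge\lambda(\lambda-s)^2\ge\omega^3+\omega^2/9$. Therefore
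$$\frac49V\ge\frac4{15}\delta^2+\frac4{81}\Big(\frac4{45}\Big)^2>\frac{\delta^2}4+\chi(s).$$
We have shown that $F>0$ in all cases.

\smallskip
Finally, apart from \eqref{Main}, the constant $f$ was used only through the inequalities $f>0$, $4fJ'>9(\ell+3)^2\alpha^2$, $100f>J$, and $\Phi(1/10)\ge0$. If $n<N_m^*$, all of them are strict. The argument then applies with $f-\varepsilon$ in place of $f$, for some $\varepsilon=\varepsilon(n,m)>0$, and yields $F>\varepsilon$. Undoing the normalization, we get $I_3^{a,b}(\nu_x)\ge c\,D(\nu_x)^3$, and Proposition~\ref{Pr} gives the quantitative bound.
\end{proof}

\section{Proof of Theorem~\ref{Th2}}\label{Sec4}

We write $I_j=I_j^{a,b}(\nu)$ and $D=D(\nu)$. Note that $b-a=m-k>0$, and that $t=b/a$ when $a>0$. If $a=0$, or $t\in\N$, or $t\ge2j-1$, then all the weights in $I_j$ are nonnegative. Keeping only the partition into odd and even indices and applying Jensen's inequality, we obtain in these cases
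\begin{equation}\label{Easy}
I_j\ge b(b-a)\,\E|z_1-z_2|^{2j}\ge b(b-a)D^j.
\end{equation}

To reach smaller values of $t$, we use formal convolution powers. Assume that $a>0$ and that $\nu$ has compact support. Let $X=G\,(1,z,|z|^2)\in\R^{n+2}$, where $z$ has law $\nu$ and $G$ is an independent gamma variable of shape $a$. Let $X_1,X_2,\dotsc$ be independent copies of $X$, and set $\psi(\xi)=\E e^{\langle\xi,X\rangle}$ for small $\xi$. For $\tau\in\R$ and a polynomial $P$ on $\R^{n+2}$, define
$$\mathcal E_\tau[P]:=P(\partial_\xi)\psi(\xi)^\tau\big|_{\xi=0}.$$
This is a polynomial in $\tau$, equal to $\E P(X_1+\dotsb+X_\tau)$ when $\tau\in\N$.

\begin{lemma}\label{LemSq}
If $P$ has degree at most $j\ge1$ and $\tau\ge j-1$, then $\mathcal E_\tau[P^2]\ge\mathcal E_\tau[P]^2$.
\end{lemma}

\begin{proof}
Let $e_\xi(X)=e^{\langle\xi,X\rangle}/\psi(\xi)-1$, so that
$$\psi(\xi+\xi')=\psi(\xi)\psi(\xi')\big(1+\E\,e_\xi(X)e_{\xi'}(X)\big).$$
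We raise this identity to the power $\tau$, expand by the binomial series, and apply $P(\partial_\xi)P(\partial_{\xi'})$ at the origin. Since $e_0=0$, only the terms of index at most $j$ survive:
$$\mathcal E_\tau[P^2]=\sum_{l=0}^j\binom\tau l\,\E\bigg(P(\partial_\xi)\Big(\psi(\xi)^\tau\prod_{i=1}^le_\xi(X_i)\Big)\Big|_{\xi=0}\bigg)^2.$$
All these binomial coefficients are nonnegative, and the term $l=0$ is $\mathcal E_\tau[P]^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
By Proposition~\ref{Pr}, it suffices to prove that $I_k\ge cD^k$. This follows from \eqref{Easy} if $n=2m$, if $t\in\N$, or if $k=1$. So let $a>0$, $k\ge2$, and $t\ge k'$. By truncating $\nu$ and passing to the limit in the moments, we may assume that $\nu$ has compact support.

On $\R\times\R^n\times\R$, consider the bilinear form
$$\mathcal B\big((G,Y,R),(G',Y',R')\big):=GR'+G'R-2\langle Y,Y'\rangle,$$
and let $\mathcal V(X)=\mathcal B(X,X)$. Then $\mathcal B(X_i,X_l)=G_iG_l|z_i-z_l|^2\ge0$. For every $j$ and every polynomial $P$, we have
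\begin{gather}
\mathcal E_t[\mathcal V^j]=I_j,\nonumber\\
\mathcal E_t[\mathcal VP]=t(t-1)\,\E\Big(\mathcal B(X_1,X_2)\,\mathcal E_{t-2}\big[P(X_1+X_2+\cdot\,)\big]\Big).\label{Bias}
\end{gather}
Indeed, for fixed $a$ and $b=ta$, both identities are polynomial in $t$. For integers $t\ge2$, they follow from \eqref{Gamma} and from symmetry, respectively.

If $k$ is even, then $t\ge k-1$, and Lemma~\ref{LemSq} with $P=\mathcal V^{k/2}$ gives $I_k\ge I_{k/2}^2$. We conclude by \eqref{Easy} with $j=k/2$.

If $k$ is odd, then $t-2\ge k-2$. We use \eqref{Bias} with $P=\mathcal V^{k-1}$ and apply Lemma~\ref{LemSq} to $\mathcal V^{(k-1)/2}(X_1+X_2+\cdot\,)$, which has degree $k-1$. This gives
$$I_k\ge t(t-1)\,\E\Big(\mathcal B(X_1,X_2)\,\mathcal E_{t-2}\big[\mathcal V^{(k-1)/2}(X_1+X_2+\cdot\,)\big]^2\Big).$$
By the Cauchy--Schwarz inequality and \eqref{Bias} again, $I_1I_k\ge I_{(k+1)/2}^2$. Since $I_1=b(b-a)D$, we conclude by \eqref{Easy} with $j=(k+1)/2$.
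\end{proof}

\section{Proof of Theorem~\ref{Th3}}\label{Sec5}

We use two-point measures, as V\'etois and Zeitler did for $k=3$.

\begin{proof}[Proof of Theorem~\ref{Th3}]
Let $e$ be a unit vector and $\nu_\zeta=\frac{1+\zeta}2\delta_{e}+\frac{1-\zeta}2\delta_{-e}$ for $|\zeta|<1$. The partition with one block does not contribute to \eqref{DefI}. Hence
$$I_k^{a,ta}(\nu_\zeta)=t(t-1)a^{2k}R(t,1/a,\zeta),$$
where $R$ is a polynomial depending only on $k$. By Lemma~\ref{LemReal} and continuity, it suffices to show that $R(t_0,0,\zeta)<0$ for some $\zeta\in(-1,1)$.

Write $\zeta=\tanh\theta$ and $\mathcal L=t^2-\partial_\theta^2$. For an integer $t\ge2$, the same counting as in \eqref{Gamma} gives
\begin{align*}
t(t-1)R(t,0,\zeta)&=\E\Big(\sum_{i,l=1}^t|z_i-z_l|^2\Big)^k=2^k\,\E\Big(t^2-\Big\langle\sum_{i=1}^tz_i,e\Big\rangle^2\Big)^k\\
&=2^k\cosh^{-t}\theta\;\mathcal L^k\cosh^t\theta,
\end{align*}
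since $\E e^{\xi\langle z,e\rangle}=\cosh(\theta+\xi)/\cosh\theta$. For every real $r$,
\begin{equation}\label{Cosh}
\mathcal L\cosh^r\theta=(t^2-r^2)\cosh^r\theta+r(r-1)\cosh^{r-2}\theta.
\end{equation}
Setting $u_j=\mathcal L^{j-1}\cosh^{t-2}\theta$, we deduce that
$$R(t,0,\tanh\theta)=2^k\cosh^{-t}\theta\;u_k(\theta).$$
Both sides are polynomials in $t$, so this holds for all real $t$. By \eqref{Cosh}, $u_j=\cosh^{t-2}\theta\,P_j(\tanh\theta)$, where $P_j$ is a polynomial of degree at most $2j-2$ whose coefficient of $\zeta^{2j-2}$ is $\pm\prod_{i=2}^{2j-1}(t-i)$.

Take $t=t_0$, and suppose for contradiction that $u_k\ge0$ on $\R$. We have $\mathcal Lu_j=u_{j+1}$, $\mathcal L\cosh(t\theta)=0$, and $u_j=o(\cosh(t\theta))$ as $|\theta|\to\infty$. The maximum principle, applied to $u_j+\varepsilon\cosh(t\theta)$, shows by downward induction that $u_j\ge0$ for all $j\le k$. Integrating by parts and using \eqref{Cosh} with $r=-t$, we obtain for $j<k$
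$$\int_\R\frac{u_{j+1}\,d\theta}{\cosh^t\theta}=t(t+1)\int_\R\frac{u_j\,d\theta}{\cosh^{t+2}\theta}\le t(t+1)\int_\R\frac{u_j\,d\theta}{\cosh^t\theta}.$$
Since $\int_\R u_j\cosh^{-t}\theta\,d\theta=\int_{-1}^1P_j\,d\zeta$ and $P_1=1$, it follows that
$$\int_{-1}^1|P_k|\,d\zeta\le2\big(t(t+1)\big)^{k-1}.$$
By the theorem of Korkin and Zolotarev (see \cite[Chapter~3]{DL}), a monic polynomial of degree $N$ has $L^1(-1,1)$ norm at least $2^{1-N}$. With $N=2k-2$, this contradicts \eqref{Crit}, and the first assertion is proved.

For $k\ge4$, the value $t_0=1$ satisfies \eqref{Crit} because $(2k-2)!>8^{k-1}$. Since $t-1=2(m-k)/(n-2m)$, the second assertion follows for these $k$. For $k=3$, it follows from Theorem~\ref{Th1} and the fact, shown in Lemma~\ref{LemRange}, that $n\le N_m^*$ implies $n<\frac{39}4(m-2)$.
\end{proof}

It remains to justify the comment made after Theorem~\ref{Th3}. If $t_0$ is a half-integer, the left side of \eqref{Crit} is at least $\big(\frac12\cdot\frac32\dotsm(k-\frac32)\big)^2$. By Stirling's formula, the $(2k-2)$-th root of this number exceeds $0.36\,k$ for large $k$. The corresponding root of the right side is at most $2t_0+1$. Hence \eqref{Crit} holds for all half-integers $t_0\in[1,k/6]$ when $k$ is large.

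\end{document}
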